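\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Socles of top graded local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}

\begin{document}
\maketitle

\begin{abstract}
Marley and Vassilev asked when the top local cohomology module $H$ of a graded ring $R$, with support in $R_+$, has a finite dimensional socle, and when $\Hom_R(R/R_+,H)$ is finitely generated. They gave a partial answer for hypersurfaces. We answer both questions, for every finitely generated graded module, whenever the components of $H$ have finite length. When the socle is infinite dimensional, we show that the Loewy lengths grow linearly and we bound the gaps between the socle degrees. We also answer the second question for all hypersurfaces over a normal local domain, with no assumption on lengths. An example shows that, beyond these cases, the answer to the first question can depend on whether a parameter is a root of unity.
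\end{abstract}

\section{Introduction}

Let $(T,\mf m,k)$ be a Noetherian local ring and let $R$ be a Noetherian $\mathbb N$-graded ring with $R_0=T$. The \emph{socle} of a graded $R$-module $H$, written $\Soc H$, is the submodule annihilated by $\mf m+R_+$. For a polynomial $f$ over $T$ we write $C_f$ for the ideal of $T$ generated by its coefficients.

Hartshorne \cite{Ha} found that the socle of $H^2_{(x,y)}(k[u,v,x,y]/(ux+vy))$ has infinite dimension, which disproved a conjecture of Grothendieck. Deciding when a local cohomology module has a finite dimensional socle is among the problems collected by Huneke in \cite{Hu}. The socle is always finite dimensional over a regular local ring containing a field, by Huneke--Sharp \cite{HSh} and Lyubeznik \cite{Ly}. Marley and Vassilev \cite[\S2]{MV} singled out the following two questions about $H=H^n_{R_+}(R)$, where $n$ is the number of generators of $R_+$.
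\begin{enumerate}
\item When is $\Soc H$ finite dimensional?
\item When is $\Hom_R(R/R_+,H)$ finitely generated?
\end{enumerate}
The questions are equivalent if the components of $H$ have finite length, as they do in Hartshorne's example.

Marley and Vassilev proved that the socle is infinite dimensional for $R=T[x_1,\ldots,x_n]/(f)$ if $\dim T\geq2$ and the coefficients of the form $f$ are a system of parameters. They noted that it is enough for $C_f$ to be $\mf m$-primary, provided that all but two of the coefficients lie in an ideal of dimension two. Hellus and St\"uckrad \cite{HSt} treated hypersurfaces, not necessarily homogeneous, over the base $k[[u,v]]$. Helm and Miller \cite{HM} gave examples over semigroup rings. For general graded modules, Rotthaus--\c Sega \cite{RS} and Brodmann--Rohrer--Sazeedeh \cite{BRS} showed that the top local cohomology module becomes Artinian after reduction modulo $\mf m$.

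In Section 2 we prove two estimates for annihilators of the components of a top local cohomology module, one from above and one from below. Both are linear in the degree.

Section 3 settles (1) and (2) when the components have finite length, for an arbitrary finitely generated graded module $M$. The socle is finite dimensional exactly when every component of largest dimension of $\Supp M/\mf mM$ is a component of $\Supp M$. Otherwise the socle is nonzero in some degree between $-K\ell$ and $-\ell$, for a constant $K$ and all large $\ell$. In particular, a hypersurface with $\mf m$-primary $C_f$ has an infinite dimensional socle if and only if $\dim T\geq2$. For these hypersurfaces we also find the order of growth of the lengths of the components.

Section 4 drops the assumption on lengths for hypersurfaces over a normal domain. There the module in (2) is finitely generated if and only if $C_f$ is principal. This also settles (1) for such hypersurfaces when $\dim T=2$.

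We do not obtain a criterion for (1) in general. Section 5 shows, using a hypersurface of Singh and Swanson, that already over a regular base of dimension three the ideal $C_f$ cannot decide it. Section 6 gives a version without gradings that contains the theorem of Hellus and St\"uckrad, and ends with a question.

\section{Linear bounds for annihilators}

In this section $S=T[y_1,\ldots,y_c]$ is a polynomial ring with $c\geq1$, whose variables all have the same positive degree. Put $\mf P=\mf mS$, and abbreviate $H^i_{(y_1,\ldots,y_c)}(-)$ to $H^i(-)$.

We use the following standard facts; see \cite{BS}. One has $H^i=0$ for $i>c$, and $H^c(N)=H^c(S)\otimes_SN$, so $H^c$ is right exact. The module $H^c(S)$ is free over $T$ on the monomials $y^{-\alpha}$ with all $\alpha_i\geq1$. If $N$ is finitely generated and graded, the components of $H^c(N)$ are finitely generated over $T$ and vanish in large degrees. For a graded module $H$, we denote by $H_{\geq-\ell}$ the submodule formed by the components of degree at least $-\ell$.

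\begin{lemma}\label{support}
Let $N$ be a finitely generated graded $S$-module.

(a) For a prime $\mf p$ of $T$, we have $H^c(N)_{\mf p}\neq0$ if and only if $\mf pS\in\Supp N$.

(b) Every homogeneous $b\in S\setminus\mf P$ acts surjectively on $H^c(N)$.
\end{lemma}

\begin{proof}
Apply Nakayama's lemma to each component. It shows that $H^c(N)_{\mf p}\neq0$ if and only if $H^c(N\otimes_Tk(\mf p))\neq0$. By Grothendieck's vanishing and non-vanishing theorems, this holds if and only if the $k(\mf p)[y_1,\ldots,y_c]$-module $N\otimes_Tk(\mf p)$ has dimension $c$. That is equivalent to $\mf pS\in\Supp N$, which proves (a).

For (b), note that $\mf P\notin\Supp N/bN$. Hence $H^c(N)/bH^c(N)=H^c(N/bN)$ is zero by (a).
\end{proof}

The upper bound comes from a triangular block in the matrix of multiplication by a form.

\begin{lemma}\label{upper}
Let $N$ be a finitely generated graded $S$-module annihilated by a homogeneous element $f$. Then there is an integer $C$ such that
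$$
C_f^{\,C\ell}\,H^c(N)_{\geq-\ell}=0\qquad\text{for all }\ell\geq1.
$$
\end{lemma}

\begin{proof}
After the faithfully flat extension $T\to T[z]_{\mf mT[z]}$ we may assume that $k$ is infinite. Let $r$ be the degree of $f$ as a form in the $y_i$. Choose a set $\Lambda$ of $r+1$ units of $T$ with distinct residues. The differences of these units are invertible, so Lagrange interpolation shows that the values $f(\lambda)$, for $\lambda\in\Lambda^c$, generate $C_f$.

Fix such a $\lambda$ and put $a=f(\lambda)$. After an invertible linear change of the variables, $a$ is the coefficient of $y_1^r$ in $f$. Write $|\alpha|=\sum\alpha_i$. In $H^c(S)$ we then have
$$
f\cdot y_1^{-r}y^{-\alpha}=a\,y^{-\alpha}+\sum_{|\alpha'|=|\alpha|,\ \alpha_1'>\alpha_1}a_{\alpha'}\,y^{-\alpha'}\qquad(a_{\alpha'}\in T).
$$
Descending induction on $\alpha_1$ gives $a^{|\alpha|-\alpha_1+1}y^{-\alpha}\in fH^c(S)$. In particular $a^{|\alpha|}y^{-\alpha}\in fH^c(S)$.

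Suppose that $N$ is generated in degrees at most $s$, where $s\geq0$. Then $H^c(N)_{\geq-\ell}$ is spanned over $T$ by elements $y^{-\alpha}\otimes\nu$ with $\nu$ a generator and $|\alpha|\leq\ell+s$. Since $fN=0$, it is annihilated by $a^{\ell+s}$. There are $(r+1)^c$ choices of $\lambda$, so $C=(r+1)^c(s+1)$ works.
\end{proof}

The next lemma gives the lower bound.

\begin{lemma}\label{lower}
Let $N$ be a finitely generated graded $S$-module with $\dim N_{\mf P}=1$, and let $g\in\mf m$ be a nonzerodivisor on $N$. Then there is an integer $\beta>0$ such that, for all $\ell\in\mathbb Z$ and $j\geq0$,
$$
g^jH^c(N)_{\geq-\ell}\neq0\quad\Longrightarrow\quad g^{j+1}H^c(N)_{\geq-\ell-\beta}\neq0.
$$
\end{lemma}

\begin{proof}
Take a finite filtration of $N/gN$ whose factors are shifts of modules $S/\mf q$, with $\mf q$ a homogeneous prime. Since $(N/gN)_{\mf P}$ has finite length, each $\mf q$ either equals $\mf P$ or is not contained in $\mf P$. In the first case $S/\mf q=k[y_1,\ldots,y_c]$, so $H^{c-1}(S/\mf q)=0$. In the second case $\mf q$ contains a homogeneous element outside $\mf P$.

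Let $b$ be the product of $y_1$ and of one such element for each factor of the second kind. Then $b\notin\mf P$, its degree $\beta$ is positive, and $b$ annihilates $H^{c-1}(N/gN)$. By the exact sequence
$$
H^{c-1}(N/gN)\longrightarrow H^c(N)\overset{g}{\longrightarrow}H^c(N),
$$
it also annihilates the kernel of $g$ on $H^c(N)$.

Put $X=H^c(N)_{\geq-\ell-\beta}$ and suppose that $g^{j+1}X=0$. Then $g^jX$ lies in that kernel, so $g^jbX=0$. By Lemma~\ref{support}(b) we have $bX=H^c(N)_{\geq-\ell}$, and the lemma follows.
\end{proof}

\section{Top local cohomology with components of finite length}

Let $R$ be a Noetherian $\mathbb N$-graded ring with $R_0=T$. Let $M$ be a finitely generated graded $R$-module with $c=\dim M/\mf mM\geq1$. We put $H=H^c_{R_+}(M)$ and
$$
e(M)=\max\{\dim M_{\mf p}:\ \mf p\in\Supp M/\mf mM,\ \dim R/\mf p=c\}.
$$
Thus $e(M)=0$ exactly when every $c$-dimensional component of $\Supp M/\mf mM$ is a component of $\Supp M$.

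To use Section 2, choose elements $y_1,\ldots,y_c\in R_+$ of a common degree that form a homogeneous system of parameters for $M/\mf mM$. By Nakayama's lemma, $M/(y_1,\ldots,y_c)M$ vanishes in large degrees. Hence $M$ is finitely generated over the polynomial ring $S=T[y_1,\ldots,y_c]$, and $H^i_{R_+}(M)=H^i(M)$ for all $i$. In particular $H$ is the last nonzero local cohomology module of $M$. The primes in the definition of $e(M)$ are the primes of $\Supp M$ lying over $\mf P$, so
$$
e(M)=\dim M_{\mf P}.
$$

The following observation turns a change of annihilator into a socle element.

\begin{lemma}\label{window}
Assume that the components of $H$ have finite length, and let $\ell<\ell'$. If some $a\in T$ annihilates $H_{\geq-\ell}$ but not $H_{\geq-\ell'}$, then $(\Soc H)_{-j}\neq0$ for some $j$ with $\ell<j\leq\ell'$.
\end{lemma}

\begin{proof}
The graded $R$-module $aH_{\geq-\ell'}$ is nonzero and has finite length, so its socle is nonzero. It is concentrated in the degrees $-j$ with $\ell<j\leq\ell'$.
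\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume that the components of $H$ have finite length. Let $L(\ell)$ be the least integer $j\geq0$ with $\mf m^jH_{\geq-\ell}=0$.

(a) If $e(M)=0$, then $H$ is Artinian and is annihilated by a power of $\mf m$. Both $\Soc H$ and $\Hom_R(R/R_+,H)$ have finite length.

(b) If $e(M)\geq1$, there are positive constants $A,C,K$ such that for all large $\ell$ we have
$$
A\ell\leq L(\ell)\leq C\ell,
$$
and $(\Soc H)_{-j}\neq0$ for some $j$ with $\ell<j\leq K\ell$. Consequently $\Soc H$ is infinite dimensional, $\Hom_R(R/R_+,H)$ is not finitely generated, and $H$ is not Artinian.

(c) If $e(M)=1$, there is a constant $K$ such that for all large $\ell$ we have $(\Soc H)_{-j}\neq0$ for some $j$ with $\ell<j\leq\ell+K$.
\end{theorem}

\begin{proof}
Put $M'=H^0_{\mf m}(M)$ and $\overline M=M/M'$. Choose $s$ with $\mf m^sM'=0$. We have an exact sequence
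\begin{equation}\label{seq}
H^c(M')\longrightarrow H\longrightarrow H^c(\overline M)\longrightarrow0.
\end{equation}

(a) Here $M_{\mf P}$ has finite length, so $\overline M_{\mf P}=0$. Lemma~\ref{support}(a) gives $H^c(\overline M)=0$. Thus $H$ is a quotient of $H^c(M')=H^c_{\mf m+R_+}(M')$, which is Artinian and annihilated by $\mf m^s$. The submodule $\Hom_R(R/R_+,H)$ is Artinian and annihilated by $\mf m^s+R_+$, so it has finite length. It contains the socle.

(b) Let $f_1,\ldots,f_r$ be homogeneous generators of $\Ann_SM$. If $\mf p\neq\mf m$ is a prime of $T$, then $H_{\mf p}=0$. By Lemma~\ref{support}(a), some $f_i$ is then outside $\mf pS$. Hence $C_{f_1}+\cdots+C_{f_r}$ contains a power of $\mf m$. Applying Lemma~\ref{upper} to each $f_i$ gives $L(\ell)\leq C\ell$.

For the lower bound write $e=e(M)$. The maximal ideal of $S_{\mf P}$ is generated by $\mf m$, so by prime avoidance $M_{\mf P}$ has a system of parameters $g_1,\ldots,g_e$ in $\mf m$. Put
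$$
N_0=M/(g_2,\ldots,g_e)M,\qquad N=N_0/H^0_{(g_1)}(N_0).
$$
Then $\dim N_{\mf P}=1$ and $g_1$ is a nonzerodivisor on $N$. By Lemma~\ref{support}(a) there is an $\ell_0$ with $H^c(N)_{\geq-\ell_0}\neq0$. Lemma~\ref{lower} now gives
$$
g_1^{\,i}H^c(N)_{\geq-\ell_0-i\beta}\neq0\qquad\text{for all }i\geq0.
$$
Since $H$ maps onto $H^c(N)$, we get $L(\ell_0+i\beta)>i$. As $L$ is nondecreasing, $L(\ell)\geq A\ell$ for all large $\ell$, with $A=1/(2\beta)$.

Let $K>C/A$ be an integer. Then $L(K\ell)>L(\ell)$ for all large $\ell$, and Lemma~\ref{window} gives the socle element. The socle is therefore nonzero in infinitely many degrees, which implies the last three assertions.

(c) No associated prime of $\overline M$ contains $\mf m$, so some $g\in\mf m$ is a nonzerodivisor on $\overline M$. Also $\dim\overline M_{\mf P}=1$. Let $\beta$ be given by Lemma~\ref{lower} for $\overline M$ and $g$.

Take $\ell$ so large that $H^c(\overline M)_{\geq-\ell}\neq0$, and let $i\geq1$ be the least integer such that $g^i$ annihilates this module. By \eqref{seq}, $g^{i+s}$ annihilates $H_{\geq-\ell}$. On the other hand, $s+1$ applications of Lemma~\ref{lower} show that
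$$
g^{i+s}H^c(\overline M)_{\geq-\ell-(s+1)\beta}\neq0.
$$
So $g^{i+s}$ does not annihilate $H_{\geq-\ell-(s+1)\beta}$. Lemma~\ref{window} gives the result with $K=(s+1)\beta$.
\end{proof}

From now on the variables $x_i$ have degree one.

\begin{corollary}\label{forms}
Let $f_1,\ldots,f_r\in T[x_1,\ldots,x_n]$ be forms whose coefficients together generate an $\mf m$-primary ideal. Put
$$
H=H^n_{(x_1,\ldots,x_n)}\big(T[x_1,\ldots,x_n]/(f_1,\ldots,f_r)\big).
$$
Then $\Soc H$ is finite dimensional if and only if $f_1,\ldots,f_r$ generate an ideal of finite colength in $T'=T[x_1,\ldots,x_n]_{\mf mT[x_1,\ldots,x_n]}$.

In particular, the socle is infinite dimensional whenever $r<\dim T$. For $r=1$ it is infinite dimensional if and only if $\dim T\geq2$.
\end{corollary}

\begin{proof}
Let $M=T[x_1,\ldots,x_n]/(f_1,\ldots,f_r)$. Then $c=n$, and the components of $H$ have finite length by Lemma~\ref{support}(a). Moreover
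$$
e(M)=\dim T'/(f_1,\ldots,f_r)T'\geq\dim T-r.
$$
Suppose that $r=1$ and $\dim T\geq1$. The minimal primes of $T'$ are extended from the minimal primes of $T$, and none of the latter contains $C_{f_1}$. Hence $e(M)=\dim T-1$. If $\dim T=0$, then $e(M)=0$. Now apply Theorem~\ref{main}.
\end{proof}

The linear bound also controls the lengths of the components.

\begin{proposition}\label{lengths}
Under the hypothesis of Theorem~\ref{main},
$$
\length H_{-\ell}=O(\ell^{\,c+e(M)-1}).
$$
In the situation of Corollary~\ref{forms}, with $r=1$ and $d=\dim T\geq2$, this order is exact: there are positive constants $A,C$ such that
$$
A\ell^{\,n+d-2}\leq\length H_{-\ell}\leq C\ell^{\,n+d-2}\qquad\text{for all large }\ell.
$$
\end{proposition}

\begin{proof}
Suppose first that $e(M)=0$. Then $\mf m^sH=0$ for some $s$, so $H$ is a quotient of a finite direct sum of shifts of $H^c(S/\mf m^sS)$. Hence $\length H_{-\ell}=O(\ell^{c-1})$.

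If $e=e(M)\geq1$, take $g_1,\ldots,g_e$ as in the proof of Theorem~\ref{main}(b). Each $g_i^{C\ell}$ annihilates $H_{-\ell}$. So $H_{-\ell}$ has a filtration with $O(\ell^e)$ factors, each a quotient of
$$
H_{-\ell}/(g_1,\ldots,g_e)H_{-\ell}=H^c\big(M/(g_1,\ldots,g_e)M\big)_{-\ell}.
$$
This module has length $O(\ell^{c-1})$ by the first case, which proves the upper bound.

Now let $f=f_1$ have degree $\rho$. Since $C_f$ is $\mf m$-primary and $d\geq2$, we have $n\geq2$. Let $E$ be the injective hull of $k$ over $T$, and put $E_i=(0:_E\mf m^i)$. The Matlis dual of $H_{-n-j}/\mf m^iH_{-n-j}$ is the kernel of
$$
f:E_i[x_1,\ldots,x_n]_j\longrightarrow E_i[x_1,\ldots,x_n]_{j+\rho}.
$$
Put $Q=E_i[x_1,\ldots,x_n]/fE_i[x_1,\ldots,x_n]$ and $h(j)=\binom{j+n-1}{n-1}$. Counting lengths gives
\begin{equation}\label{count}
\length H_{-n-j}\geq\length Q_{j+\rho}-\length(T/\mf m^i)\big(h(j+\rho)-h(j)\big).
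\end{equation}

A composition series of $E_i$ induces a filtration of $Q$ whose factors are quotients of $k[x_1,\ldots,x_n]$ generated in degree zero. The number of factors isomorphic to the polynomial ring itself is the length $\mu$ of the localization of $Q$ at $\mf mT[x_1,\ldots,x_n]$. Hence $\length Q_{j+\rho}\geq\mu\,h(j+\rho)$.

The module $E\otimes_TT'$ is the injective hull of the residue field of $T'$. The kernel and the cokernel of $f$ on $E_i\otimes_TT'$ have the same length. Therefore $\mu=\length T'/(\mf m^i,f)T'$. Since $\dim T'/fT'=d-1$, it follows from \eqref{count} that
$$
\length H_{-n-j}\geq A'i^{d-1}j^{n-1}-C'i^dj^{n-2}\qquad(i,j\geq1)
$$
for positive constants $A',C'$. Taking $i=\lfloor\varepsilon j\rfloor$ with $\varepsilon=A'/(2C')$ gives the lower bound.
\end{proof}

\section{Hypersurfaces over normal domains}

In this section the components of $H$ may have infinite length. Over a normal base we can still apply Theorem~\ref{main} to a suitable submodule.

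\begin{theorem}\label{normal}
Let $T$ be a Noetherian normal local domain, and let $f$ be a nonzero form of positive degree in $S=T[x_1,\ldots,x_n]$. Put $R=S/fS$ and $H=H^n_{R_+}(R)$.

(a) The module $\Hom_R(R/R_+,H)$ is finitely generated if and only if $C_f$ is principal.

(b) If $\mf p$ is minimal among the primes of $T$ at which $C_f$ is not principal, then $H_{\mf p}$ has an infinite dimensional socle.

(c) If $\dim T=2$, then $\Soc H$ is finite dimensional if and only if $C_f$ is principal. When $C_f$ is not principal, the socle is nonzero in a set of negative degrees with bounded gaps.
\end{theorem}

\begin{proof}
Suppose that $C_f=(g)$. Then $f=gf'$ with $C_{f'}=T$, and $f'$ acts surjectively on $H^n(S)$ by Lemma~\ref{support}(b). Hence $H=H^n(S)/gH^n(S)$. It follows that $\Hom_R(R/R_+,H)$ is the module $T/gT$, placed in degree $-n$. This proves the ``if'' parts of (a) and (c).

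To prove (b), localize at $\mf p$. Then $C_f$ is not principal, but it is locally principal on the punctured spectrum. In particular $\dim T\geq2$. Let $\mf a\subseteq T$ be the reflexive hull of $C_f$, and consider the exact sequence
$$
0\longrightarrow N=\mf aS/fS\longrightarrow R\longrightarrow(T/\mf a)[x_1,\ldots,x_n]\longrightarrow0.
$$
The last module has $H^{n-1}=0$, so $H^n(N)$ is a submodule of $H$.

Let $\mf q\neq\mf m$ be a prime of $T$. Then $\mf a_{\mf q}=(C_f)_{\mf q}=gT_{\mf q}$ for some $g$, and $N_{\mf q}\cong S_{\mf q}/(f/g)$. The coefficients of $f/g$ generate $T_{\mf q}$, so $H^n(N)_{\mf q}=0$. Thus the components of $H^n(N)$ have finite length.

Next we show that $\dim N_{\mf P}\geq1$, where $\mf P=\mf mS$. The ring $T'=S_{\mf P}$ is a normal domain of dimension at least two, and $fT'\subseteq\mf aT'$ are reflexive ideals. Suppose that $N_{\mf P}=\mf aT'/fT'$ has finite length. Then these ideals agree in codimension one, so they are equal. From $fT'\subseteq C_fT'\subseteq\mf aT'$ we get $C_fT'=fT'$. But $C_f$ and $C_fT'$ have the same minimal number of generators, so this is a contradiction.

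Hence $\dim N/\mf mN=n$ and $e(N)\geq1$. Theorem~\ref{main}(b) shows that $H^n(N)$ has an infinite dimensional socle, which proves (b). The rest of (a) follows, because finite generation is preserved by localization.

Finally, let $\dim T=2$ and suppose that $C_f$ is not principal. The prime in (b) must be $\mf m$. Since $fN=0$, we have $e(N)=1$, and Theorem~\ref{main}(c) completes the proof.
\end{proof}

\section{The hypersurface of Singh and Swanson}

Theorem~\ref{normal} leaves question (1) undecided when $\dim T\geq3$ and $C_f$ fails to be principal at a nonmaximal prime. We show that the answer can then be arithmetic. Consider
$$
R=\frac{\mathbb C[t,u,v][x,y]}{(f)},\qquad f=u^2x^2+tuvxy+v^2y^2,\qquad H=H^2_{(x,y)}(R).
$$
Following an example of Katzman \cite{Ka}, Singh and Swanson \cite{SS} used this hypersurface to produce infinitely many associated primes. Their argument uses a multigrading and the tridiagonal determinants
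$$
P_0=1,\qquad P_1=t,\qquad P_{i+1}=tP_i-P_{i-1}.
$$
Dinh \cite{Di} used the same polynomials to control all the $t$-torsion modulo Frobenius powers of $(u,v,x,y)$. We carry out the corresponding calculation for $H$.

\begin{proposition}\label{example}
Let $\zeta\in\mathbb C^*$, put $\lambda=\zeta+\zeta^{-1}$, and let $T$ be the localization of $\mathbb C[t,u,v]$ at $(t-\lambda,u,v)$. The socle of the localized module $H\otimes T$ is infinite dimensional if $\zeta$ is a root of unity other than $\pm1$. Otherwise it is zero.
\end{proposition}

\begin{proof}
For $p,q\geq1$, consider the $\mathbb C[t]$-span of the monomials
$$
u^{p-i}v^{q-j}x^{-i}y^{-j},\qquad1\leq i\leq p,\quad1\leq j\leq q,
$$
in $H^2_{(x,y)}(\mathbb C[t,u,v,x,y])$. Sending such a monomial to $a^{p-i}b^{q-j}$ identifies this span with $\mathbb C[t][a,b]/(a^p,b^q)$, and $f$ acts as $a^2+tab+b^2$. Therefore, as a $\mathbb C[t]$-module,
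$$
H=\bigoplus_{p,q\geq1}B/(a^p,b^q),\qquad\text{where }B=\frac{\mathbb C[t][a,b]}{(a^2+tab+b^2)}.
$$

Grade $B$ by the degree in $a,b$. For $i\geq1$ the module $B_i$ is free with basis $a^i,a^{i-1}b$, so multiplication by $a$ maps $B_i$ onto $B_{i+1}$. The same holds for $b$ by symmetry. Hence the component of degree $i$ of $B/(a^p,b^q)$ is zero if $i>\min\{p,q\}$. It is free if $i<\min\{p,q\}$, and also if $i=\min\{p,q\}$ and $p\neq q$.

There remains the case $i=p=q$. Setting $P_{-1}=0$, induction gives
$$
b^i=(-1)^{i-1}\big(P_{i-1}a^{i-1}b+P_{i-2}a^i\big).
$$
So this component is $\mathbb C[t]/(P_{i-1})$, and the $\mathbb C[t]$-torsion submodule of $H$ is $\bigoplus_{i\geq1}\mathbb C[t]/(P_{i-1})$.

Each of $u,v,x,y$ changes exactly one of $p,q$ by one. It therefore sends a torsion element into the summands with $p\neq q$, which are torsion-free. Thus $u,v,x,y$ annihilate the torsion submodule. It follows that the dimension of the socle at $(t-\lambda,u,v,x,y)$ is the number of $i\geq1$ with $P_{i-1}(\lambda)=0$.

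If $\zeta=\pm1$, then $P_{i-1}(\lambda)=\pm i\neq0$. Otherwise
$$
P_{i-1}(\lambda)=\frac{\zeta^i-\zeta^{-i}}{\zeta-\zeta^{-1}},
$$
which vanishes exactly when $\zeta^{2i}=1$.
\end{proof}

For every $\lambda\neq0$ the ring $T$ is regular of dimension three and $C_f=(u,v)^2$. So $T$ and $C_f$ do not determine the answer to (1). Moreover, the set of $\lambda$ with an infinite dimensional socle is not constructible.

\section{The example of Hellus and St\"uckrad}

If one does not ask for growth estimates, the failure of the Artinian property has a short proof that needs no grading.

\begin{proposition}\label{ungraded}
Let $(A,\mf n)$ be a Noetherian local ring, let $I$ be an ideal generated by $c\geq1$ elements, and let $M$ be a finitely generated $A$-module. Suppose that $\Supp M$ contains a prime $\mf p$, not minimal in $\Supp M$, such that $\dim A/\mf p=c$ and $I+\mf p$ is $\mf n$-primary. Then $H=H^c_I(M)$ is not Artinian.
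\end{proposition}

\begin{proof}
Suppose that $H$ is Artinian. Choose $s$ with $\mf p^sH=\mf p^{s+1}H$, and put $X=M/\mf p^{s+1}M$. Then $\mf p^s$ annihilates
$$
H/\mf p^{s+1}H=H^c_I(X)=H^c_{\mf n}(X).
$$
Since $\mf p$ is not minimal in $\Supp M$, Nakayama's lemma gives an $a\in\mf p^s$ with $aX_{\mf p}\neq0$. Thus $\dim aX=c$.

Multiplication by $a$ on $H^c_{\mf n}(X)$ is the composite of a surjection onto $H^c_{\mf n}(aX)$ and the natural map $H^c_{\mf n}(aX)\to H^c_{\mf n}(X)$. The latter map must therefore be zero. Hence $H^{c-1}_{\mf n}(X/aX)$ maps onto $H^c_{\mf n}(aX)$.

By local duality over the completion \cite[\S3.5]{BH}, the Matlis dual of $H^c_{\mf n}(aX)$ has dimension $c$, while the Matlis dual of $H^{c-1}_{\mf n}(X/aX)$ has dimension at most $c-1$. The first cannot embed in the second, so we have a contradiction.
\end{proof}

Take $A=M=k[[X_1,\ldots,X_n]]/(f)$, where $n\geq4$ and $f\in(X_{n-1},X_n)$ is a prime element. With $I=(X_1,\ldots,X_{n-2})$ and $\mf p=(X_{n-1},X_n)$, the proposition gives the theorem of \cite{HSt}.

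Theorem~\ref{main}(b) shows that the number of socle degrees above $-\ell$ grows at least like $\log\ell$. Part (c) improves this to linear growth when $e(M)=1$. We do not know whether that restriction is needed.

\medskip
\noindent\textbf{Question.} Assume that the components of $H^c_{R_+}(M)$ have finite length and that $e(M)\geq2$. Are the gaps between consecutive socle degrees bounded?

\end{document}
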